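\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\meas}{Leb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Sharp effective bounds for the measure of rotations}
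\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueras, Haro and Luque bounded from below the measure of the parameters for which a family of circle diffeomorphisms is conjugate to a rotation, starting from approximate conjugacies. The measure left undecided by their theorem is at least of the order of the square root of the error. We prove an a-posteriori estimate that is of first order in the error, has the best possible leading constant, and involves no Diophantine constants. For monotone families, however far from rotations, we show that the periodic orbits of period at most $Q$ determine the measure up to an explicit error $O(Q^{-s})$ for every $s<1$, and that no exponent $s>1$ is possible. For the Arnold family with $\ep=1/4$ we raise the computer-assisted lower bound $0.860748$ to $0.9005$, by an argument that can be checked by hand.
\end{abstract}

\maketitle
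\tableofcontents

\section{Introduction}

KAM theory shows that quasi-periodic motion occupies a set of positive measure, but it is hard to extract from it how large this set is in a given system. Circle diffeomorphisms are the natural test case. Arnold \cite{Arnold61} proved that, in the family
\begin{equation}\label{eq:arnold}
f_\al(x)=x+\al+\frac{\ep}{2\pi}\sin(2\pi x),\qquad \al\in[0,1],
\end{equation}
the set $K_\ep$ of parameters with an analytic conjugacy to a rotation has measure tending to $1$ as $\ep\to0$. Herman \cite{Herman77,Herman79} proved that the measure is positive for all $|\ep|<1$. For families $f+\al$, Tsujii \cite{Tsujii92} showed that the parameters with Liouville rotation number have measure zero, and Graczyk \cite{Graczyk93} that they have Hausdorff dimension zero; see also \cite{Matsumoto12}, and \cite{Graczyk91} for scaling laws in parameter space. These results do not give a value for the measure. Non-rigorous numerical values can be found in \cite{SanderM24}.

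Effective bounds were obtained by Figueras, Haro and Luque \cite{FHL}. They start from diffeomorphisms $h_\te$ and parameters $\al(\te)$, with $\te$ in an interval $B$, for which
\begin{equation}\label{eq:error}
e_\te(x)=f_{\al(\te)}(h_\te(x))-h_\te(x+\te)
\end{equation}
is small, and they run a KAM scheme for all $(\gamma,\tau)$-Diophantine $\te$. The scheme needs $\norm e\lesssim\gamma^2$, and the discarded rotation numbers have measure $\gtrsim\gamma$. For fixed $B$ and $\tau$, a set of measure $\gtrsim\norm e^{1/2}$ is therefore left undecided. With about a month of computation they proved
\begin{equation}\label{eq:old}
0.860748<\meas(K_{1/4})<0.914161,
\end{equation}
and we know of no later improvement. This leaves the following question.

\begin{quote}
\emph{How much measure can really be lost through an error of a given size, and how fast can the exact measure be approached by finite computations?}
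\end{quote}

We answer both parts. Informally, our result is as follows.

\begin{theorem*}
\emph{(a)} Write $h_\te^{-1}\circ f_{\al(\te)}\circ h_\te=\id+\te+u_\te$. Suppose that $\te\mapsto u_\te$ has Lipschitz constant $L<1$, that $\al$ has Lipschitz constant $\beta$, and that the Schwarzian derivative of $\id+u_\te$ is bounded by $S$. If the rotation numbers lie in an interval $B'\subset[0,1)$, then the parameters in $\al(B)$ without a conjugacy to a rotation have measure at most
\[
\frac{\beta S}{96(1-L)}\Big(\sum_{p/q\in B'}q^{-3}+S\Big).
\]
This holds for every $S$, and the constant $1/96$ is optimal.

\emph{(b)} In a uniformly monotone family with bounded Schwarzian derivative, the measure of conjugacies is determined by the periodic orbits of period at most $Q$ up to an explicit error $O(Q^{-s})$, for every $s<1$. This fails for $s>1$.
\end{theorem*}

The precise statements are Theorems \ref{thm:main} and \ref{thm:post} and Proposition \ref{prop:sharp}. In the analytic setting of \cite{FHL} one has $S=O(\norm e)$, so the loss is linear in the error (Section \ref{sec:hyp}). On the interval for which \cite{FHL} lists its validated data, the undecided measure drops from about $9\cdot10^{-7}$ to less than $10^{-16}$, with no new computation. In Section \ref{sec:arnold} we prove that
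\[
\meas(K_\ep)\ge 1-\frac{\ep+\ep^2}{\pi}\quad\text{for }0<\ep\le\tfrac14,
\qquad\text{so that}\qquad \meas(K_{1/4})>0.9005 .
\]
Section \ref{sec:final} gives the exact first-order term in the perturbative setting, and shows that without monotonicity the measure is not even continuous in the family.

We use no Newton scheme. By the theorem of Herman and Yoccoz it is enough to bound the phase-locking intervals. In Section \ref{sec:single} an identity between the periodic orbits at the two ends of such an interval bounds its length by the sum of the squared gaps of an orbit. In Section \ref{sec:measure} we estimate this sum by an $L^2$ recursion along a continued fraction, and add over all rationals.

Several ingredients come from earlier work. Cross-ratios were applied to locking intervals by \'Swi\k{a}tek \cite{Swiatek88}. The Schwarzian derivative is the main tool of Yoccoz \cite{Yoccoz84}, and our recursion is a mean-square counterpart of his recursion for the longest closest-return interval. It is also the tool of Herman's proof of the local theorem \cite{Herman85}, in view of which a loss of first order near rotations is not unexpected. To our knowledge the explicit inequality with its best constant, the rate in (b), and the bound for \eqref{eq:arnold} are new.

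Three real derivatives suffice for all our measure estimates. On the other hand, the method is one-dimensional, and it improves only the measure statement of \cite{FHL}: it does not bound the distance from $h_\te$ to the true conjugacy.

\section{Notation and preliminary estimates}\label{sec:notation}

A \emph{circle diffeomorphism} is a $C^3$ map $f:\RR\to\RR$ with $f'>0$ and $f(x+1)=f(x)+1$. Its rotation number is $\rot f\in\RR$, and $\cS f=f'''/f'-\frac32(f''/f')^2$. For periodic functions, $\norm\cdot$ is the supremum norm on $\RR$, $\norm\cdot_2$ is the norm of $L^2(0,1)$, and $\osc=\sup-\inf$. Rationals $r=p/q$ are in lowest terms. For $R\subset\RR$ we put
\[
\Sigma(R)=\sum_{p/q\in R}q^{-3},\qquad\text{so that}\qquad\Sigma([0,1))=\frac{\zeta(2)}{\zeta(3)}<1.37 .
\]

Given a family $\al\in A\mapsto f_\al$, let $K$ be the set of $\al\in A$ for which $\rot f_\al$ is Diophantine. An analytic circle diffeomorphism with Diophantine rotation number is analytically conjugate to a rotation \cite{Herman79,Yoccoz84}. For analytic maps, lower bounds for $\meas(K)$ are thus lower bounds for the measure of conjugacies.

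An \emph{$(m,S)$-family}, with $m>0$, is a family of circle diffeomorphisms on a compact interval $A$, continuous in the uniform topology, such that
\begin{itemize}
\item[$\mathfrak G_1$] $f_{\al'}-f_\al\ge m(\al'-\al)$ whenever $\al'\ge\al$;
\item[$\mathfrak G_2$] $\norm{\cS f_\al}\le S$ for all $\al$.
\end{itemize}
We extend it to $\al\in\RR$ by setting $f_\al=f_{\al_0}+m(\al-\al_0)$ beyond each endpoint $\al_0$ of $A$. Then $I_r=\{\al:\rot f_\al=r\}$ is a non-empty compact interval for each $r\in\QQ$. We write $V=\sup_\al\int_0^1|f_\al''/f_\al'|$. In the rest of this section $f$ is a member of an $(m,S)$-family. For an interval $J=[x,y]$ let
\[
f[J]=\frac{|f(J)|}{|J|},\qquad D(J)=\log\frac{f'(x)f'(y)}{f[J]^2}.
\]

\begin{lemma}\label{lem:schw}
We have $V\le S/2\pi$ and $|D(J)|\le\kappa|J|^2$, where $\kappa=\frac S6\min\{2,1+\frac S{24}\}$.
\end{lemma}

\begin{proof}
The function $N=f''/f'$ has zero mean and satisfies $N'=\cS f+N^2/2$. Evaluating at an extremum of $N$ gives, for any circle diffeomorphism,
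\begin{equation}\label{eq:NS}
\norm{f''/f'}^2\le2\norm{\cS f}.
\end{equation}
Multiplying the equation by $N'$ and integrating gives $\norm{N'}_2\le S$. By Fourier series, $\norm N_2\le S/2\pi$ and $\norm N\le S/\sqrt{12}$. This proves the bound on $V$, and also $N'\le6\kappa$. By Jensen's inequality,
\begin{align*}
D(J)&\le\log f'(x)+\log f'(y)-\frac2{|J|}\int_J\log f'\\
&=\frac1{|J|}\int_J(t-x)(y-t)N'(t)\,dt\le\kappa|J|^2 .
\end{align*}
For the lower bound, $\varphi(y)=(f(y)-f(x))/\sqrt{f'(x)f'(y)}$ is positive for $y>x$ and solves $\varphi''=-\frac12(\cS f)\varphi$, $\varphi(x)=0$, $\varphi'(x)=1$. With $\omega^2=S/2$, Sturm comparison gives $\varphi(y)\le\omega^{-1}\sinh(\omega|J|)\le|J|\ee^{\omega^2|J|^2/6}$. Hence $D(J)=-2\log(\varphi(y)/|J|)\ge-S|J|^2/6$.
\end{proof}

The next lemma combines Denjoy's inequality, stated for the oscillation, with an estimate of Yoccoz \cite{Yoccoz84}. We give the proof because we need the constants.

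\begin{lemma}\label{lem:denjoy}
Let $\te=\rot f$ be irrational, with convergents $p_n/q_n$, $n\ge0$. Then
\[
\osc\log (f^{q_n})'\le\nu_n:=\min\big\{V,\ 9\,\ee^{3V}\sqrt S\,(1+\ee^{-V})^{-n/4}\big\}.
\]
The same holds for every translate $f+c$ with irrational rotation number.
\end{lemma}

\begin{proof}
Only the bounds $S$ and $V$ are used, so translates need no separate treatment. Write $q=q_n$, $p=p_n$, $\Delta_n=|q\te-p|$ and $F=f^q-p$.

In increasing order, the points of $\{i\te:0\le i<q\}+\ZZ$ are $o_j=(j+i_j(q\te-p))/q$, where $0\le i_j<q$ and $i_jp\equiv j \pmod q$. For fixed $k$, the difference $o_{j+k}-o_j$ takes at most two values, which differ by $\Delta_n$. Every gap $o_{j+1}-o_j$ exceeds $\Delta_n$. Hence
\[
\min_j(o_{j+k+1}-o_j)>\max_j(o_{j+k}-o_j),
\]
so the numbers of points $o_j$ in two intervals of equal length differ by at most $2$. By Denjoy's theorem, for any $x,y$, the difference of the counting measures of $\{f^i(x)\}_{i<q}$ and $\{f^i(y)\}_{i<q}$ gives every arc of $\RR/\ZZ$ a mass in $[-2,2]$. It therefore has a periodic primitive bounded by $1$. Integrating $\log f'$ by parts gives $|\log F'(x)-\log F'(y)|\le V$. Since $F'=1$ somewhere, also $|\log F'|\le V$.

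Let $l_n=\norm{F-\id}$ and $l_{-1}=\Delta_{-1}=1$. From $\Delta_n\ge2\Delta_{n+2}$ and the bound just proved we get $l_n\ge(1+\ee^{-V})l_{n+2}$. Thus $l_n\le(1+\ee^{-V})^{-n/2}$.

Let $|F-\id|$ attain its minimum $\lambda$ at $x_*$, so that $F'(x_*)=1$. The first $q_{n+1}$ iterates of the interval between $x$ and $F(x)$ have disjoint interiors modulo $1$. So $(f^i)'(x)\le\ee^V|F(f^ix)-f^ix|/\lambda$ for $i<q_{n+1}$, and the chain rule gives $\norm{\cS f^j}\le S\ee^{2V}l_n/\lambda^2$ for $j\le q_{n+1}$. By \eqref{eq:NS}, $\log(f^j)'$ has Lipschitz constant $\ee^V\sqrt{2Sl_n}/\lambda$.

Modulo $1$, every $x$ equals $f^i(y)$ with $0\le i<q_{n+1}$ and $y$ between $x_*$ and $F^2(x_*)$. Then
\[
\log F'(x)=\big[\log F'(y)-\log F'(x_*)\big]+\big[\log(f^i)'(Fy)-\log(f^i)'(y)\big].
\]
Since $|y-x_*|+|Fy-y|\le|F^3x_*-x_*|\le3\ee^{2V}\lambda$, we obtain $|\log F'|\le3\ee^{3V}\sqrt{2Sl_n}$, which gives the second bound.
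\end{proof}

For families $f+\al$ the following lemma is due to Tsujii \cite{Tsujii92}. The proof is essentially the one in \cite[Section 2]{Matsumoto12}.

\begin{lemma}\label{lem:null}
For an $(m,S)$-family, $\meas(K)=|A|-\sum_{r\in\QQ}|I_r\cap A|$.
\end{lemma}

\begin{proof}
Let $f=f_\al$ have irrational rotation number $\te$, with a convergent $p/q<\te$. Take $\max I_{p/q}<\al'<\al$. Put $F=f^q-p$, $J=[F^{-1}x,x]$ and $y_j=f^{-j}(f_{\al'}^j(x))$. Since $f^q_{\al'}(x)>x+p$, we have $x=y_0>y_1>\dots>y_q>F^{-1}x$. By $\mathfrak G_1$, $f^j([y_j,y_{j-1}])$ has length at least $m(\al-\al')$. The distortion of $f^j$ on $J$ is at most $\ee^V$, so
\[
1\ge\sum_{j=1}^q\frac{y_{j-1}-y_j}{|J|}\ge\sum_{j=1}^q\frac{m(\al-\al')}{\ee^V|f^jJ|}\ge\frac{m(\al-\al')\,q^2}{\ee^V\sum_j|f^jJ|}.
\]
As a function of $x$, the last sum has mean $q(q\te-p)$ for the invariant measure of $f$. Hence $\dist(\al,I_{p/q})\le\ee^V|\te-p/q|/m$. The case $p/q>\te$ is symmetric.

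If $\te$ is not Diophantine, then $\al$ lies within $\ee^Vq^{-3}/m$ of an endpoint of $I_{p/q}$ for infinitely many $p/q$. By the Borel--Cantelli lemma such parameters form a null set.
\end{proof}

At most one parameter in each $I_r$ is conjugate to a rotation. So for an $(m,S)$-family of analytic maps, $K$ coincides up to a null set with the set of analytic conjugacies. In particular, for \eqref{eq:arnold}, $\meas(K)$ is the quantity estimated in \eqref{eq:old}.

\section{An estimate for a single locking interval}\label{sec:single}

Fix an $(m,S)$-family and $r=p/q$. Write $I_r=[\al_-,\al_+]$ and $f=f_{\al_+}$. Choose a periodic orbit of $f$, and list its lift as an increasing sequence $(z_i)_{i\in\ZZ}$, so that $z_{i+q}=z_i+1$ and $f(z_i)=z_{i+p}$. Its \emph{gaps} $[z_i,z_{i+1}]$ have lengths $\ell_i$, and its \emph{energy} is
\[
E_r=\sum_{i=0}^{q-1}\ell_i^2\ \ge\ \frac1q .
\]

\begin{theorem}\label{thm:single}
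With $\kappa$ as in Lemma \ref{lem:schw},
\[
|I_r|\le\frac{\kappa}{16m}\,\min\Big\{2,\,1+\frac V{3\sqrt3}\Big\}\,\frac{E_r}{q^2}.
\]
\end{theorem}

\begin{proof}
Assume $w=|I_r|>0$. Let $y_j=f_{\al_-}^j(y_0)$ be a periodic orbit at the other end of $I_r$, so $y_q=y_0+p$. By $\mathfrak G_1$ we have $f(y_{j-1})\ge y_j+mw$, and hence no $y_j$ is periodic for $f$. The index of the gap containing $y_j$ increases by at most $p$ at each step, and by $pq$ in $q$ steps. So it increases by exactly $p$ at each step. Thus $y_j\in J_j=f^j(J_0)$, where $J_0,\dots,J_{q-1}$ are all the gaps modulo $1$.

The point $y_j$ cuts $J_j$ into a left part $J_j^-$ and a right part $J_j^+$. Put
\[
\xi_j=\frac{|J_j^-|}{|J_j|},\qquad\bar\xi_j=\frac{|f(J_{j-1}^-)|}{|J_j|}\ge\xi_j+\frac{mw}{|J_j|},\qquad\Lambda(\xi)=\log\frac{\xi}{1-\xi}.
\]
Both sequences are $q$-periodic, and
\begin{equation}\label{eq:step}
\Lambda(\bar\xi_{j+1})-\Lambda(\xi_j)=\log f[J_j^-]-\log f[J_j^+].
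\end{equation}
The difference $D(J_j^+)-D(J_j^-)$ is twice this quantity plus the increment of $\log f'$ across $J_j$. These increments add up to zero, so
\begin{equation}\label{eq:identity}
\sum_{j=0}^{q-1}\big(D(J_j^+)-D(J_j^-)\big)=2\sum_{j=0}^{q-1}\big(\Lambda(\bar\xi_j)-\Lambda(\xi_j)\big).
\end{equation}

The cyclic sequence $\Lambda(\xi_0),\Lambda(\bar\xi_1),\Lambda(\xi_1),\dots$ increases only at the steps \eqref{eq:step}. By the mean value theorem, its total increase is at most the negative variation of $\log f'$, which is at most $V/2$. So its oscillation is at most $V/2$.

Let $P_-\le P_+\le1$ be the extreme values of $P=4\xi(1-\xi)=\sech^2(\Lambda/2)$ on the convex hull of all the $\xi_j,\bar\xi_j$. Since $|dP/d\Lambda|\le2/(3\sqrt3)$, we have $P_+-P_-\le V/(3\sqrt3)$, and therefore
\begin{equation}\label{eq:P}
P_+(2-P_-)\le1+P_+-P_-\le\min\{2,\,1+V/(3\sqrt3)\}.
\end{equation}
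As $\Lambda'=4/P$ and $\sum1/|J_j|\ge q^2$, the right-hand side of \eqref{eq:identity} is at least $8mwq^2/P_+$. By Lemma \ref{lem:schw}, the left-hand side is at most $\kappa$ times
\begin{equation}\label{eq:squares}
\sum_j\big(|J_j^-|^2+|J_j^+|^2\big)\le\tfrac12(2-P_-)E_r .
\end{equation}
The theorem now follows from \eqref{eq:P}.
\end{proof}

\section{A sharp a-posteriori theorem for the measure of conjugacies}\label{sec:measure}

We state the result first for monotone families, and then in a-posteriori form.

\begin{theorem}\label{thm:main}
Consider an $(m,S)$-family and a set $R$ of rationals contained in a half-open interval of length $1$. Then:
\begin{itemize}
\item[$\mathfrak T_1$] Locked measure:
\[
\sum_{r\in R}|I_r|\le\frac{S}{96m}\big(\Sigma(R)+S\big).
\]
\item[$\mathfrak T_2$] High periods: for $0\le s<1$, and $\nu_k$ as in Lemma \ref{lem:denjoy},
\[
\sum_{p/q\in R}q^s|I_{p/q}|\le\mathfrak C_s:=\frac S{10m}\sum_{n\ge0}\prod_{k=0}^{n-1}\Big(2^{s-1}+\frac{\nu_k}{1-s}\Big)<\infty .
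\]
\item[$\mathfrak T_3$] Enclosure of the measure: suppose that the rotation numbers attained on $A$ are covered by $n_A$ half-open intervals of length $1$. For $Q\ge1$ put $U_Q=|A|-\sum_{p/q:\,q\le Q}|I_{p/q}\cap A|$. Then
\[
U_Q-n_A\mathfrak C_s\,Q^{-s}\le\meas(K)\le U_Q .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:post}
Consider a continuous family $\al\in A\mapsto f_\al$ of circle diffeomorphisms, not necessarily monotone, and a compact interval $B$. For $\te\in B$ let $h_\te$ be a circle diffeomorphism, let $\al(\te)\in A$, and write $h_\te^{-1}\circ f_{\al(\te)}\circ h_\te=\id+\te+u_\te$. Assume that, for all $\te,\te'\in B$:
\begin{itemize}
\item[$\mathfrak H_1$] $\norm{u_\te-u_{\te'}}\le L|\te-\te'|$, with $L<1$;
\item[$\mathfrak H_2$] $\norm{\cS(\id+u_\te)}\le S$;
\item[$\mathfrak H_3$] $|\al(\te)-\al(\te')|\le\beta|\te-\te'|$.
\end{itemize}
Let $B'$ be an interval containing all the numbers $\rot f_{\al(\te)}$, for instance the closed neighbourhood of $B$ of radius $\sup\norm{u_\te}$. If $n_B$ half-open intervals of length $1$ cover $B'$, then
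\[
\meas\big(K\cap\al(B)\big)\ge|\al(B)|-\frac{\beta S}{96(1-L)}\big(\Sigma(B')+n_BS\big).
\]
\end{theorem}

By Theorem \ref{thm:single}, the task is to bound the energies $E_r$. We pass from scale $1$ to scale $1/q$ along the nearest-integer continued fraction. Let $G(x)=\dist(1/x,\ZZ)$. For $r=p/q\notin\ZZ$ define
\[
x_0=\dist(r,\ZZ),\qquad x_{k+1}=G(x_k),\qquad\delta_k=x_0\cdots x_k,\qquad\delta_{-1}=1,
\]
stopping at the first $n$ with $x_n=0$. We call $x_0,\dots,x_{n-1}\in(0,\frac12]$ the \emph{chain} of $r$. Since $\delta_{k+1}=\dist(\delta_{k-1},\delta_k\ZZ)$, this is Euclid's algorithm with least absolute remainders. Hence $\delta_{n-1}=1/q$, and the $\delta_k$ form a subsequence of the ordinary remainders. That is, $\delta_k=|q_jr-p_j|$ for some $j\ge k$, where $p_j/q_j\ne r$ is a convergent of the regular expansion of $r$ whose last partial quotient is at least $2$.

With the orbit $(z_i)$ of Section \ref{sec:single}, define
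\begin{gather*}
Z(t)=z_{\lfloor qt\rfloor},\qquad M_\delta(t)=Z(t+\delta)-Z(t),\\
\Omega(\delta)=\norm{M_\delta}_2^2,\qquad\cE(\delta)=\Omega(\delta)/\delta .
\end{gather*}
Then $f(Z(t))=Z(t+r)$, $\cE(1)=1$ and $\cE(1/q)=E_r$. The function
\[
\Omega(\delta)=\sum_{0\le i<q}\ \sum_{j\in\ZZ}\ell_i\ell_j\max\{0,\delta-|i-j|/q\}
\]
is convex and vanishes at $0$, so $\cE$ is non-decreasing.

\begin{lemma}\label{lem:energy}
For $0\le k<n$ and every integer $1\le a\le1/x_k$,
\begin{align}
\cE(\delta_k)&\le\big(x_k+\nu_k/\sqrt6\big)\,\cE(\delta_{k-1}),\label{eq:rec1}\\
\cE(\delta_k)&\le\Phi_a(V)\,\cE(\delta_{k-1}),\label{eq:rec2}
\end{align}
where $1/\Phi_a(\nu)=1+2\sum_{j=1}^{a-1}(1-j/a)\sech(j\nu/2)$. For $k=n-1$ one can replace $V$ by $V/2$ in \eqref{eq:rec2}.
\end{lemma}

\begin{proof}
Put $\delta=\delta_k=|q_jr-p_j|$ and $\nu=\nu_k$. One of the maps $F=(f^{q_j}-p_j)^{\pm1}$ satisfies $F(Z(t))=Z(t+\delta)$. Since $\al_+$ is the right endpoint of $I_r$, we have $f^q-p\ge\id$, so $\rot(f+c)>r$ for all $c>0$. Let $c\downarrow0$ through values for which this number is irrational. For small $c$ it still has $p_j/q_j$ as its $j$-th convergent, so Lemma \ref{lem:denjoy} gives $\osc\log F'\le\nu_j\le\nu$ in the limit.

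Fix $t>0$ and an integer $i\ge1$, and put $M=M_t$, $\tilde M=M_t(\cdot+i\delta)$. Then $\lambda_-M\le\tilde M\le\lambda_+M$ for constants with $\lambda_+/\lambda_-\le\ee^{i\nu}$. Integrating $(\tilde M-\lambda_-M)(\lambda_+M-\tilde M)\ge0$ gives the Kantorovich-type inequality
\begin{equation}\label{eq:corr}
\langle M_t,M_t(\cdot+i\delta)\rangle\ge\frac{1+\lambda_-\lambda_+}{\lambda_-+\lambda_+}\,\Omega(t)\ge\sech(i\nu/2)\,\Omega(t).
\end{equation}
Expanding the square of $M_{a\delta}=\sum_{i<a}M_\delta(\cdot+i\delta)$, we get $\cE(\delta)\le\Phi_a(\nu)\cE(a\delta)$. As $\nu\le V$ and $a\delta\le\delta_{k-1}$, this proves \eqref{eq:rec2}.

For $k=n-1$, the values of $M_\delta(\cdot+\delta)/M_\delta$ are the ratios $\ell_{i+1}/\ell_i$. Under $i\mapsto i+p$, the logarithm of this ratio changes by $\log f[J']-\log f[J]$, where $J,J'$ are the gaps of indices $i,i+1$. The absolute values of these $q$ changes add up to at most $V$. So $\log(\ell_{i+1}/\ell_i)$ has oscillation at most $V/2$, and the same argument applies with $V/2$.

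To prove \eqref{eq:rec1}, take $\delta'\ge\delta$ and use the identity
\[
\int_0^{\delta'}M_\delta(\cdot+t)\,dt=\int_0^{\delta}M_{\delta'}(\cdot+t)\,dt .
\]
The squared $L^2$ norm of the right-hand side is at most $\delta^2\Omega(\delta')$. That of the left-hand side is
\[
\delta'^2\Omega(\delta)-\frac12\iint_{[0,\delta']^2}\norm{M_\delta(\cdot+|t-t'|)-M_\delta}_2^2\,dt\,dt' .
\]
Now $M_\delta(\cdot+t)-M_\delta=M_t(\cdot+\delta)-M_t$. By \eqref{eq:corr} and convexity, for $0\le t\le\delta'$ half the squared norm of this function is at most
\[
(1-\sech(\nu/2))\,\Omega(t)\le\frac{\nu^2}{8}\,\frac t{\delta'}\,\Omega(\delta').
\]
Since $\iint|t-t'|=\delta'^3/3$, we conclude that
\[
\cE(\delta)\le(x+c^2/x)\,\cE(\delta'),\qquad x=\delta/\delta',\quad c=\nu/\sqrt{24}.
\]
If $c\le1$, choose $x=\max\{x_k,c\}$. Then $\delta'\le\delta_{k-1}$ and the factor is at most $x_k+2c$, which is \eqref{eq:rec1}. If $c>1$, then \eqref{eq:rec1} follows from the monotonicity of $\cE$.
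\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $R$ contains at most one integer, for which $E_r=1$, and each chain belongs to at most two elements of $R$. We sum over the chains of length $n$ by summing first over $x_0$, then over $x_1$, and so on. For $0<y<\frac12$, the solutions $x\in(0,\frac12]$ of $G(x)=y$ are given by
\begin{equation}\label{eq:pre}
1/x\in\{a+y,\ a+1-y\},\qquad a=2,3,\dots
\end{equation}
For $y=0$ and $y=\frac12$ the same list holds, with repetitions. If $\psi$ is convex, then
\begin{equation}\label{eq:convex}
\psi(a+y)+\psi(a+1-y)\le\psi(a)+\psi(a+1).
\end{equation}
In particular $\sum_{G(x)=y}x^2\le1.04$ and $\sum_{G(x)=y}x^3\le0.28$.

\medskip
\emph{Locked measure.} For any circle diffeomorphism, $f-\id$ has oscillation less than $1$ and takes the value $\rot f$. By $\mathfrak G_1$, all the $I_r$ with $r\in R$ therefore lie in an interval of length $2/m$. This proves $\mathfrak T_1$ for $S\ge14$.

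Let $S\le14$. Then $(1+S/24)(1+S/32)\le1+S/10$, so Lemma \ref{lem:schw} and Theorem \ref{thm:single} give
\[
\sum_{r\in R}|I_r|\le\frac S{96m}\Big(1+\frac S{10}\Big)\big(\Sigma(R)+X\big),\qquad X=\sum_{r\in R}\frac{E_r-1/q}{q^2}.
\]
Since $\Sigma(R)<1.37$, it suffices to show that $(1+S/10)X\le0.86\,S$.

Suppose that $S\le4$, and put $\eta=0.065\,S\ge V/\sqrt6$. By \eqref{eq:rec1}, each term of $X$ is at most $\prod(x_k^3+\eta x_k^2)-\prod x_k^3$. Expanding the product and summing each monomial over the chains, we get
\[
X\le2\sum_{n\ge1}\big((0.28+1.04\eta)^n-0.28^n\big)=\frac{2.08\,\eta}{0.72\,(0.72-1.04\eta)}\le\frac S2 ,
\]
which is enough. Suppose now that $4\le S\le14$. Then $\Phi_2(V)\le0.63$, so by \eqref{eq:rec2}
\[
X\le\frac{2\cdot0.63\,(\zeta(2)-1)}{1-0.63\cdot1.04}\le2.4 ,
\]
and $2.4\,(1+S/10)\le0.84\,S$.

\medskip
\emph{High periods.} Let $\phi=(1+\sqrt5)/2$. We use as a weight the invariant density of $G$ (see \cite{Rieger79}),
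\[
\varrho(x)=\frac1{\phi+x}+\frac1{\phi+1-x},\qquad0.94\le\varrho\le1\ \text{ on }[0,\tfrac12].
\]
For $x=1/z$ we have $x^2\varrho(x)=(z+\phi-2)^{-1}-(z+\phi-1)^{-1}$. The sum over \eqref{eq:pre} telescopes, so $\sum_{G(x)=y}x^2\varrho(x)\le\varrho(y)$. Also $x^{1-s}\le2^{s-1}$ and $\sum_{G(x)=y}x^{2-s}\le2/(1-s)$. As $2/\sqrt6<0.94$, it follows that
\[
\sum_{G(x)=y}x^{2-s}\Big(x+\frac{\nu_k}{\sqrt6}\Big)\varrho(x)\le\Big(2^{s-1}+\frac{\nu_k}{1-s}\Big)\varrho(y).
\]
By Theorem \ref{thm:single} and \eqref{eq:rec1},
\[
q^s|I_r|\le\frac S{24m}\prod_{k<n}x_k^{2-s}\Big(x_k+\frac{\nu_k}{\sqrt6}\Big).
\]
Insert the factor $\varrho(x_0)/0.94\ge1$ and sum over the chains. Since $2/(24\cdot0.94)<1/10$, this gives $\mathfrak T_2$. The series converges because $\nu_k\to0$ and $2^{s-1}<1$.

\medskip
\emph{Enclosure.} This follows from $\mathfrak T_2$ and Lemma \ref{lem:null}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:post}]
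The maps $\id+\te+u_\te$ form a $(1-L,S)$-family on $B$, with the same rotation numbers as $f_{\al(\te)}$. By Lemma \ref{lem:null} and $\mathfrak T_1$, the set of $\te\in B$ with $\al(\te)\notin K$ has measure at most $S(\Sigma(B')+n_BS)/(96(1-L))$. Its image under the Lipschitz map $\al$ is $\al(B)\setminus K$.
\end{proof}

\begin{remark}
The endpoints of $I_{p/q}$ are the extreme values of the function $T(x)$ defined by $f_{T(x)}^q(x)=x+p$. So $U_Q$ requires $O(Q^2)$ one-dimensional optimizations, and $\mathfrak C_s$ requires only $m$, $S$ and $V$. We have not optimized $\mathfrak C_s$, which is large when $V$ is large. Since $\nu_k$ decays geometrically, the choice $1-s=1/\log Q$ gives an enclosure of width $Q^{-1}\exp O((\log\log Q)^2)$.
\end{remark}

\begin{proposition}\label{prop:sharp}
\emph{(a)} Let $B$ be a compact interval with irrational endpoints, and let $c<1/96$. There are families of analytic maps satisfying Theorem \ref{thm:post}, with $h_\te=\id$, $\al(\te)=\te$ and with $L$, $S$, $\sup\norm{u_\te}$ positive and arbitrarily small, for which $\meas(B\setminus K)\ge c\,S\,\Sigma(B)$.

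\emph{(b)} There is an $(m,S)$-family of class $C^\infty$ with $|I_{1/N}\cap A|\ge c/N^2$ for some $c>0$ and all large $N$. So $\mathfrak T_2$ fails for $s=1$, and $U_Q-\meas(K)$ is not $o(1/Q)$.
\end{proposition}

\begin{proof}
(a) A $1$-periodic function with third derivative $\operatorname{sign}\sin2\pi x$ has oscillation $1/96$. A suitable Fej\'er mean $\psi$ of it has $\norm{\psi'''}\le1$ and oscillation as close to $1/96$ as we wish. Take a finite set $R\subset B\cap\QQ$ with $\Sigma(R)$ close to $\Sigma(B)$. Take smooth functions $0\le\chi_r\le1$, $r\in R$, with disjoint supports and $\chi_r(r)=1$, and put
\[
u_\te(x)=\eta\sum_{r=p/q\in R}\chi_r(\te)\,q^{-3}\psi(qx).
\]
We can take $S=\eta+O(\eta^2)$ and $L=O(\eta)$. The parameter $T$ for which $x$ is periodic of type $r\in R$ satisfies
\begin{equation}\label{eq:T}
T=r-\frac1q\sum_{j<q}u_T\big(f_T^j(x)\big).
\end{equation}
Hence $T=r-\eta q^{-3}\psi(qx)+O(\eta^2)$ and $|I_r|=\eta q^{-3}\osc\psi+O(\eta^2)$. Now let $\eta\to0$.

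(b) Let $v\ge0$ be smooth and $1$-periodic, equal to $\frac18$ on $[0,\frac18]$ and to $0$ on $[\frac12,\frac34]$. Let $g\ge\id$, $g\ne\id$, be a smooth circle diffeomorphism supported in $(0,\frac18)+\ZZ$. For $\al\in[0,\frac18]$ let $\varphi_\al$ be the time-one map of $\dot x=v(x)+\al$, and put $f_\al=\varphi_\al\circ g$. This family is smooth and $\partial_\al f_\al>0$.

For $\al>0$ the flow has period $\Pi(\al)=\int_0^1dx/(v+\al)\ge1/(4\al)$, and $|\Pi'|\le\al^{-2}\le16\Pi^2$. It crosses $[0,\frac18]$ in time less than $1$. So a point $x\in[0,\frac18]$ satisfies $f_\al^N(x)=x+1$ as soon as
\[
\Pi(\al)-N=\frac{g(x)-x}{\frac18+\al}.
\]
Such a point exists whenever $0\le\Pi(\al)-N\le4\norm{g-\id}$. For large $N$ this gives $|I_{1/N}\cap A|\ge\norm{g-\id}/(4(N+1)^2)$.
\end{proof}

\section{On checking the hypotheses}\label{sec:hyp}

We now express the hypotheses of Theorem \ref{thm:post} through the quantities validated in \cite[Section 5]{FHL}. Let $\norm\cdot_\rho$ be the supremum norm on the strip $|\operatorname{Im}x|<\rho$, with $\rho\le1$.

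\begin{corollary}\label{cor:analytic}
Let $|B|\le1$, and let $\al$ satisfy $\mathfrak H_3$. Suppose that $h_\te$ and the error \eqref{eq:error} are holomorphic on the strip, with
\[
\norm{1/h_\te'}_\rho\le\sigma_2,\qquad\norm{h_\te''}_\rho\le\sigma_3,\qquad\norm{e_\te}_\rho\le\ep_0\qquad(\te\in B).
\]
Suppose that $\te\mapsto h'_\te$ and $\te\mapsto e_\te$ have Lipschitz constants $\beta_1$ and $\ep_1$ for the norm $\norm\cdot$. If
\[
192\,\sigma_2\ep_0\le\rho^3\qquad\text{and}\qquad L:=\sigma_2\ep_1+\sigma_2^2(\beta_1+\sigma_3)\ep_0<\tfrac12,
\]
then
\[
\meas\big(K\cap\al(B)\big)\ge|\al(B)|-12\,\beta\sigma_2\,\ep_0/\rho^3 .
\]
\end{corollary}

\begin{proof}
The value $u=u_\te(x)$ solves
\begin{equation}\label{eq:ue}
\int_0^{u}h_\te'(x+\te+t)\,dt=e_\te(x).
\end{equation}
For real $x$ this gives $|u|\le\sigma_2\ep_0$. Subtracting the equations for two values of $\te$ then gives $\mathfrak H_1$ with the stated $L$.

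Let $|\operatorname{Im}x|\le\rho/2$ and $d=2\sigma_2\ep_0<\rho/2$. On the circle $|u|=d$, the difference of the two sides of \eqref{eq:ue} is within $\sigma_3d^2/2+\ep_0<d/\sigma_2$ of $h_\te'(x+\te)u$. By Rouch\'e's theorem, $u_\te$ extends holomorphically with $\norm{u_\te}_{\rho/2}\le d$. Cauchy's estimate gives $\norm{u_\te'''}\le\eta:=96\sigma_2\ep_0/\rho^3\le\frac12$. By periodicity, $\norm{u_\te''}\le\eta/2$ and $\norm{u_\te'}\le\eta/4$, so $\mathfrak H_2$ holds with $S=1.4\eta$. Apply Theorem \ref{thm:post} with $n_B=2$ and $\Sigma(B')+2S\le4.14$.
\end{proof}

For example, take \eqref{eq:arnold} with $\ep=\frac14$, and the interval $B$ of radius $2^{-14}$ about $(\sqrt5-1)/2$. The bounds reported in \cite[Section 6]{FHL} come from Taylor models valid on all of $B$, and they allow
\begin{gather*}
\rho=0.0106,\qquad\sigma_2=1.167,\qquad\sigma_3=1.143,\qquad\beta_1=0.843,\qquad\beta=0.991,\\
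\ep_0=5.56\cdot10^{-24},\qquad\ep_1=9.2\cdot10^{-19}.
\end{gather*}
There $|\al(B)|>1.2094\cdot10^{-4}$, of which $1.20024\cdot10^{-4}$ is certified. From the same data, Corollary \ref{cor:analytic} gives $\meas(\al(B)\setminus K)<10^{-16}$.

Because the loss is linear, candidates of first order in $\te$ suffice near any non-degenerate conjugacy, even one with Liouville rotation number.

\begin{corollary}
Let $\al\mapsto f_\al$ be $C^1$ for the norm of a complex strip. Suppose that $f_{\al_0}\circ h=h(\cdot+\te_0)$ at an interior parameter $\al_0$, with $h$ an analytic circle diffeomorphism and $\te_0$ irrational. If $b=(\partial_\al f_{\al_0}\circ h)/h'(\cdot+\te_0)$ has non-zero mean, then $\al_0$ is a Lebesgue density point of $K$.
\end{corollary}

\begin{proof}
After conjugating by $h$ and changing the parameter affinely, we may assume that $h=\id$, $\al_0=\te_0$ and $\int_0^1 b=1$. Given $\eta>0$, choose a trigonometric polynomial $\xi$ such that $b-1+\xi-\xi(\cdot+\te_0)$ has $C^3$ norm less than $\eta$. Take $\al(\te)=\te$ and $h_\te=\id+(\te-\te_0)\xi$. Then $u_{\te_0}=0$, and the function above is $\partial_\te u_{\te_0}$. On a small interval $B$ centred at $\te_0$ we therefore have $L=O(\eta)$ and $S=O(\eta|B|)$. Theorem \ref{thm:post} gives $\meas(B\setminus K)=O(\eta|B|)$.
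\end{proof}

\section{Application to the Arnold family}\label{sec:arnold}

\begin{theorem}\label{thm:arnold}
For the family \eqref{eq:arnold} and $0<\ep\le\frac14$,
\[
1-\frac{\ep+\ep^2}\pi\le\meas(K_\ep)\le1-\frac\ep\pi .
\]
\end{theorem}

Here we let $\al$ range over $\RR$ in \eqref{eq:arnold}. We have $m=1$ and $V\le V_0:=2\log\frac53$, so the right-hand side of \eqref{eq:P} is less than $1.2$. The maps are M\"obius transformations of the circle up to $O(\ep^2)$. To exploit this, we measure intervals by their chords and replace $D$ by
\[
\hat D([x,y])=\log\frac{f'(x)f'(y)\sin^2\pi(y-x)}{\sin^2\pi(f(y)-f(x))}.
\]
We describe $[x,y]$ by $\mu=\pi(x+y)$ and $d=\pi(y-x)\in(0,\pi)$, and we put $c=\ep\cos\mu$, $\tilde c=\ep\sin\mu$ and $\chi=|\cos\mu|$. The map $f_\al$ acts by
\begin{equation}\label{eq:action}
\mu\mapsto\mu+2\pi\al+\tilde c\cos d,\qquad d\mapsto d+c\sin d .
\end{equation}
The chord is multiplied by $Y=\sin(d+c\sin d)/\sin d$, and $|Y-1|\le|c|$.

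\begin{lemma}\label{lem:chord}
We have $|\hat D|\le\frac54\ep^2\sin^2d$ and $|\hat D-\ep^2\cos2\mu\,\sin^2d|\le\frac13\ep^2\sin^2d$.
\end{lemma}

\begin{proof}
Let $t=c\cos d$ and $z=c\sin d$, so that $t^2+z^2\le\frac1{16}$. Then
\[
f'(x)f'(y)=(1+t)^2-\tilde c^2\sin^2d,\qquad Y=\cos z+t\,\frac{\sin z}z=1+t-\tfrac12Hz^2,
\]
where $0.994+t/3\le H\le1+t/3$ by Taylor's formula. We write
\[
\hat D=2\log\frac{1+t}Y-\log\frac{(1+t)^2}{f'(x)f'(y)}=\ep^2\sin^2d\,\big(W_1\chi^2-W_2(1-\chi^2)\big).
\]
The inequalities $1-1/\lambda\le\log\lambda\le\lambda-1$ allow us to take
\[
\frac H{1+t}\le W_1\le\frac HY,\qquad\frac1{(1+t)^2}\le W_2\le\frac1{f'(x)f'(y)}.
\]
For the second claim we must bound $(W_1-1)\chi^2-(W_2-1)(1-\chi^2)$ by $\frac13$ in absolute value. We shall use that $\chi(1-\chi^2)\le0.385$.

If $t\ge0$, then $0.86\le W_1\le\frac{32}{31}$ and $1-\chi/2\le W_2\le\frac{16}{15}$. Both claims follow, since $0.14+0.193<\frac13$.

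If $t\le0$, then $W_1\ge0.994$. Moreover $z^2/2\le\frac14(\frac14+t)$, so
\[
\frac1{W_1}\ge\frac{1+t}{1+t/3}-\frac{z^2}2\ge1+\frac{8t}{11}-\frac14\Big(\frac14+t\Big)\ge\frac45 .
\]
Minimizing $f'(x)f'(y)=1+c^2-\ep^2+2c\cos d+\ep^2\cos^2d$ over $d$ shows that it is at least $(1-\max\{|c|,\ep^2\})^2$. With $\chi'=\max\{\chi,\frac14\}$ we get
\[
1\le W_2\le(1-\chi'/4)^{-2}\le1+\tfrac79\chi'.
\]
Hence $W_2(1-\chi^2)\le1.2$ and $0\le(W_2-1)(1-\chi^2)\le0.3$. Together with $-0.006\le W_1-1\le0.25$, this gives both claims.
\end{proof}

\begin{lemma}\label{lem:tongue}
Let $0<r=p/q<\frac12$. Put $\tau_q=\frac{2q}\pi\tan\frac\pi{2q}$. Let $k(r)=0.7$ if $\frac16\le r\le\frac13$, and $k(r)=1.25$ otherwise. Then
\[
|I_r|\le\frac{1.2\,\pi^2\ep^2}{16}\,k(r)\,\tau_q\,\frac{E_r}{q^2}.
\]
\end{lemma}

\begin{proof}
We keep the notation of the proof of Theorem \ref{thm:single}; now $f(y_{j-1})=y_j+w$. The computation that gave \eqref{eq:identity} yields
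\[
\Psi:=\sum_j\big(\hat D(J_j^+)-\hat D(J_j^-)\big)=2\sum_j\int_{|J_j^-|}^{|J_j^-|+w}\frac{\pi\sin\pi|J_j|\,dy}{\sin\pi y\,\sin\pi(|J_j|-y)}.
\]
Since $\sin x/x$ is log-concave on $(0,\pi)$, the denominator is at most $P_+\sin^2(\pi|J_j|/2)$. By convexity of the cotangent,
\begin{equation}\label{eq:Psi}
\Psi\ge\frac{4\pi w}{P_+}\sum_j\cot\frac{\pi|J_j|}2\ge\frac{8q^2w}{P_+\tau_q}.
\end{equation}
Let $\Gamma$ be the sum of $\sin^2d$ over the $2q$ intervals $J_j^\pm$. By \eqref{eq:P}, \eqref{eq:squares} and \eqref{eq:Psi}, it suffices to prove $\Psi\le k(r)\ep^2\Gamma$. For $k(r)=1.25$ this is Lemma \ref{lem:chord}.

Let $\frac16\le r\le\frac13$, and let $\omega/2\pi$ be the midpoint of $I_r$. Let $M$ be the mean of $\ee^{2\pi\ii x}$ over a periodic orbit of $f_{\omega/2\pi}$. Then $2\pi r=\omega+\ep\operatorname{Im}M$, and invariance of the orbit gives $|1-\ee^{\ii\omega}|\,|M|\le\ep$. The first relation gives $|\omega-2\pi r|\le\frac14$, and hence $|1-\ee^{\ii\omega}|\ge0.775$. The two together give $|\omega-2\pi r|\le0.081$. Thus $\sin\omega\ge0.82$.

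Fix one of the two signs, let $(\mu_j,d_j)$ describe $J_j^\pm$, and put $X_j=\ee^{2\ii\mu_j}\sin^2d_j$. By \eqref{eq:action},
\[
\mu_{j+1}=\mu_j+\omega+\tilde c_j\cos d_j,\qquad d_{j+1}=d_j+c_j\sin d_j\pm\pi w .
\]
Furthermore,
\begin{align*}
|Y^2\ee^{2\ii\tilde c\cos d}-1|^2&\le c^2(2+|c|)^2+4(1+|c|)^2\tilde c^2\\
&\le\tfrac1{16}\big(4+(2\chi-\chi^3)+(\tfrac14\chi^2-\tfrac3{16}\chi^4)\big)\\
&\le\tfrac1{16}(4+1.089+0.084)<0.57^2 .
\end{align*}
So $|X_{j+1}-\ee^{2\ii\omega}X_j|\le0.57\sin^2d_j+\pi w$. Summing over a period, we get
\[
1.64\,\Big|\sum_jX_j\Big|\le0.57\sum_j\sin^2d_j+\pi qw .
\]
The second part of Lemma \ref{lem:chord} now gives $\Psi\le0.681\,\ep^2\Gamma+0.24\,qw$. By \eqref{eq:Psi} and $q\ge3$ we have $qw\le\Psi/21$. Hence $\Psi\le0.7\,\ep^2\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arnold}]
By Lemma \ref{lem:null} and periodicity in $\al$, $\meas(K_\ep)=1-\sum_{r\in[0,1)}|I_r|$.

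\medskip
\emph{Periods one and two.} Clearly $|I_0|=\ep/\pi$, which gives the upper bound. Write the two angles $2\pi x$ of an orbit of type $\frac12$ as $\mu-d$ and $\pi+\mu+d$. The orbit equations become $2d=\ep\sin\mu\cos d$ and $2\pi\al-\pi=\ep\cos\mu\sin d$. Hence $|2\pi\al-\pi|\le\ep^2/4$ and $|I_{1/2}|\le\ep^2/4\pi$.

By symmetry $|I_{1-r}|=|I_r|$. Since $2\cdot\frac{1.2\pi^2}{16}\cdot0.16<\frac3{4\pi}$, Lemma \ref{lem:tongue} reduces the theorem to
\begin{equation}\label{eq:goal}
\sum_{0<r<1/2}k(r)\,\tau_q\,\frac{E_r}{q^2}\le0.16 .
\end{equation}
We write $E_r/q^2=\prod_{j<n}x_j^2\,\cE(\delta_j)/\cE(\delta_{j-1})$ and bound each factor.

\medskip
\emph{The first factor.} Let $b=1/8\pi$. The function $M_r=(f-\id)\circ Z$ is non-negative, has mean $r$, and has oscillation at most $2b$. Its variance is therefore at most $b^2$, and at most $r(2b-r)$ if $r\le b$. So the first factor is at most $\psi(1/x_0)$, where
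\[
\psi(z)=z^{-3}+b^2/z\quad(z\le1/b),\qquad\psi(z)=2b/z^2\quad(z\ge1/b).
\]
This function is $C^1$ and convex, and $\sum_{a\ge7}\psi(a)\le0.0163$.

\medskip
\emph{The other factors.} We use \eqref{eq:rec2} with $a=\min\{6,\lfloor1/x_j\rfloor\}$. The following table gives upper bounds.
\[
\begin{array}{c|ccccc}
a&2&3&4&5&6\\\hline
\psi(a)&0.1258&0.03757&0.01603&0.00832&0.0049\\
\Phi_a(V_0)&0.532&0.385&0.316&0.278&0.253\\
\Phi_a(V_0/2)&0.509&0.348&0.270&0.224&0.195
\end{array}
\]
Also $\tau_3\le1.103$, $\tau_4\le1.055$, and $\tau_q\le1.035$ for $q\ge5$. Below, $\Phi_a$ stands for $\Phi_6$ when $a>6$.

\medskip
\emph{Summation.} The chains of length one, $r=1/a$ with $a\ge3$, contribute to \eqref{eq:goal} at most
\[
0.7\big(1.103\,\psi(3)+1.055\,\psi(4)+1.035(\psi(5)+\psi(6))\big)+1.25\cdot1.035\cdot0.0163\le0.0716 .
\]
Longer chains have $q\ge5$. By \eqref{eq:pre} and \eqref{eq:convex}, the sum over $x_0$, including the weight $k$, is at most
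\[
\sum_{a\ge2}k\big(\tfrac1{a+1/2}\big)\big(\psi(a)+\psi(a+1)\big)\le0.315 .
\]
The sum over each intermediate $x_j$ is at most
\[
\sum_{a\ge2}\Phi_a(V_0)\big(a^{-2}+(a+1)^{-2}\big)\le0.395 .
\]
The last term of a chain is $x_{n-1}=1/a$ with $a\ge2$. When it equals $\frac12$, the two solutions in \eqref{eq:pre} coincide, so the bound for the sum over $x_{n-2}$ is halved. The last sum therefore counts for at most
\[
\tfrac18\Phi_2(V_0/2)+\sum_{a\ge3}\Phi_a(V_0/2)\,a^{-2}\le0.164 .
\]
Altogether the longer chains contribute at most $1.035\cdot0.315\cdot0.164/(1-0.395)\le0.0884$. Since $0.0716+0.0884=0.16$, this proves \eqref{eq:goal}.
\end{proof}

\section{Final remarks}\label{sec:final}

\emph{The perturbative setting.} For perturbations of rotations, \cite[Corollary 7.1]{FHL} gives a loss of order $\sqrt\ep$. We can identify the leading term.

\begin{corollary}
Let $f_\al=\id+\al+\ep g$ for $\al\in[0,1]$, where $g$ is $1$-periodic and $C^3$. Put $g_q(x)=\frac1q\sum_{j<q}g(x+j/q)$. Then, as $\ep\downarrow0$,
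\[
\meas(K)=1-\ep\sum_{p/q\in[0,1)}\osc g_q+O(\ep^{5/4}).
\]
\end{corollary}

\begin{proof}
In \eqref{eq:T}, with $u=\ep g$, we have $f_T^j(x)=x+jr+O(j\ep)$. Hence $|I_{p/q}|=\ep\osc g_q+O(q\ep^2)$. We use this for $q\le Q$, with total error $O(Q^3\ep^2)$. By $\mathfrak T_1$, the remaining intervals have total length $O(\ep/Q+\ep^2)$. The tail of the series is $O(1/Q)$, because $\osc g_q=O(q^{-3})$. Take $Q=\ep^{-1/4}$.
\end{proof}

\bigskip
\emph{Dependence on the family.} Suppose that two $(m,S)$-families on $A$ are at uniform distance $\eta\le1$. By $\mathfrak G_1$, the endpoints of their intervals $I_r$ differ by at most $\eta/m$. By $\mathfrak T_3$, their measures then differ by $O(Q^2\eta+Q^{-s})$ for every $Q$. So among $(m,S)$-families, $\meas(K)$ is locally H\"older continuous for the uniform distance, with any exponent less than $1/3$.

\bigskip
\emph{The role of monotonicity.} Some twist hypothesis is necessary for a two-sided result. Let $f_\al$, $\al\in[0,2]$, be the time-one map of
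\[
\dot x=(\sin2\pi x-\al)^2+\eta .
\]
For $\eta>0$ all these maps are analytically conjugate to rotations. For $\eta=0$ only those with $\al>1$ are. The measure of conjugacies thus jumps from $2$ to $1$, although the family is analytic in all variables and its rotation number is not constant. Consequently no method that knows a general analytic family only to finite precision can enclose the measure arbitrarily well.

\end{document}
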